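\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fuc{Fu\v c\'\i k\ }
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\bal{{\boldsymbol{\alpha}}}
\newcommand\bfeta{{\boldsymbol{\eta}}}
\newcommand\R{\mathbb{R}}
\newcommand\A{{\mathcal A}}
\newcommand\cS{{\mathcal S}}
\newcommand\cB{{\mathcal B}}
\newcommand\hT{\widehat T}
\newcommand\tX{\widetilde X}
\newcommand\pa{\partial}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Multi-point problems]{Half-eigenvalues and the \fuc spectrum of
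multi-point problems: the exact range of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-eigenvalue problem given by the equation
\begin{equation}\tag{1}
-\phi_p(u')'=\la\big(a\phi_p(u^+)-b\phi_p(u^-)\big),
\quad\text{on $(-1,1)$,}
\end{equation}
where $p>1$, $\phi_p(\xi)=|\xi|^{p-2}\xi$ and $a,b>0$, and the conditions
\begin{equation}\tag{2}
u(\pm1)=\sum_{i=1}^{m^\pm}\al_i^\pm u(\eta_i^\pm),
\end{equation}
where $\eta_i^\pm\in(-1,1)$ and the coefficients $\al_i^\pm$ may have either
sign. We prove that the standard nodal description of the half-eigenvalues
holds, for all positions of the points $\eta_i^\pm$, if and only if
\begin{equation}\tag{3}
\sum_{\al_i^\pm>0}\al_i^\pm
+\max\Big\{\frac ab,\frac ba\Big\}^{1/p}\sum_{\al_i^\pm<0}|\al_i^\pm|<1 .
\end{equation}
This contains a theorem of Genoud and Rynne ($p=2$, $\al_i^\pm\ge0$) and a
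theorem of Rynne ($a=b$). A weak form of the description survives in the case
of equality, and it fails beyond that. Throughout the range (3) we obtain
solvability and non-solvability results for jumping nonlinearities.

We also prove that the non-trivial \fuc curves are strictly decreasing when
$\al_i^\pm\ge0$, a property left unproved by Genoud and Rynne, and that this
sign condition is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro.sec}

Let $1<p<\infty$ and $\phi_p(\xi):=|\xi|^{p-2}\xi$. This paper concerns the
equation
\begin{equation}\label{orig.eq}
-\phi_p(u')'=f(u)+h,\quad\text{a.e. on $(-1,1)$,}
\end{equation}
with $h\in L^1(-1,1)$, under the Dirichlet-type, multi-point conditions
\begin{equation}\label{dbc.eq}
u(\pm1)=\sum_{i=1}^{m^\pm}\al_i^\pm u(\eta_i^\pm).
\end{equation}
Here $m^\pm\ge1$, $\al_i^\pm\in\R$ and $\eta_i^\pm\in(-1,1)$. The function $f$
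is continuous and may be {\em jumping}: at infinity it behaves like a multiple
of
$$
g(\xi):=a\phi_p(\xi^+)-b\phi_p(\xi^-),\qquad \xi^\pm:=\max\{\pm\xi,0\},
$$
where $a,b>0$ need not be equal.

The solvability of \eqref{orig.eq}, \eqref{dbc.eq} is governed by the equation
\begin{equation}\label{hev.eq}
-\phi_p(u')'=\la g(u),\quad\text{on $(-1,1)$.}
\end{equation}
If \eqref{dbc.eq}, \eqref{hev.eq} has a solution $u\ne0$, then $\la\in\R$ is a
{\em half-eigenvalue} and $u$ is a {\em half-eigenfunction}. The {\em \fuc
spectrum} $\Sigma_F$ is the set of $(a,b)\in\R^2$ for which there is such a
solution with $\la=1$. For separated boundary conditions the theory goes back
to \fuc \cite{FUC} and Dancer \cite{DAN}; see also \cite{RYN1}.

To describe the coefficients, let $m:=m^-+m^+$, write $\bal\in\R^m$ and
$\bfeta\in(-1,1)^m$ for the vectors of all the $\al_i^\pm$ and $\eta_i^\pm$, and
put
$$
P^\pm:=\sum_i\max\{\al_i^\pm,0\},\qquad N^\pm:=\sum_i\max\{-\al_i^\pm,0\},
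$$
$$
\A:=\{\bal:P^\pm+N^\pm<1\},\qquad \A_+:=\{\bal\in\A:N^\pm=0\}.
$$
Our results are expressed in terms of the numbers
\begin{equation}\label{kappa.eq}
\rho:=\max\{a/b,b/a\}^{1/p},\qquad \ka^\pm:=P^\pm+\rho N^\pm,\qquad
\ka:=\max\{\ka^-,\ka^+\}.
\end{equation}

Two earlier theorems are closest to ours. Rynne \cite{RYN5}, extending
\cite{DR,RYN3}, described the spectrum when $a=b$ and $\bal\in\A$. Genoud and
Rynne \cite[Theorem~3.1]{GR} described it for all $a,b>0$ when $p=2$ and
$\bal\in\A_+$. They also gave two examples in which a negative coefficient
destroys their conclusion. Particular three-point and four-point \fuc spectra
are studied in \cite{HN,RYN4,SER}. The papers \cite{GRV,RYN7} allow variable
coefficients or more general boundary conditions, but in linear problems.

We show that both theorems are instances of a single criterion, $\ka<1$, which
is necessary as well as sufficient. Thus every $\bal\in\A$ has a standard
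half-eigenvalue theory in an explicit sector of the $(a,b)$-plane, and in no
larger sector. We also describe what happens on the edge of this sector and
outside it, and we extend the solvability results of \cite{GR} to the whole
sector and to all $p$.

In \cite[Section~3.3]{GR} the \fuc curves are constructed, but their
monotonicity is noted to be difficult and is left unproved. We prove it for all
$\bal\in\A_+$ and all $p$. As a consequence we obtain the half-eigenvalues of
the problem with an additive spectral parameter. This was treated in
\cite{RYN4} for a three-point condition, and was set aside in
\cite[Remark~1.1]{GR}.

\begin{remark}
Several ideas used here come from \cite{GR}: writing all solutions in terms of
one periodic function $\Psi$, using the energy identity to control a single
boundary condition, and proving non-solvability with a forcing term supported
near an end point. In \cite{GR,RYN5} the spectrum is constructed by continuation
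from $\bal=0$. We show instead that the boundary conditions define a contraction
in the phases of the solution at $\pm1$, with constant $\ka$. The monotonicity
of the \fuc curves comes from a separate concavity argument.
\end{remark}

Section~\ref{prelim.sec} contains preliminary material, and the main results are
stated in Section~\ref{results.sec}. The contraction estimate for a single
boundary condition is derived in Section~\ref{single.sec}. The results on
half-eigenvalues, solvability and the \fuc spectrum are then proved in
Sections~\ref{hproof.sec}, \ref{sproof.sec} and~\ref{fproof.sec} respectively.

\section{Preliminary definitions and results}\label{prelim.sec}

\subsection{Function spaces and notation}

Let $Z:=C^1[-1,1]$, with norm $|\cdot|_1$ and open unit ball $\cB$. The norm of
$L^1(-1,1)$ is denoted by $\|\cdot\|$. For continuous $u$, put
$$
\Ga^\pm u:=u(\pm1)-\sum_i\al_i^\pm u(\eta_i^\pm).
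$$
Let $\tX$ be the set of $u\in Z$ with $\Ga^\pm u=0$ and
$\phi_p(u')\in W^{1,1}(-1,1)$, and let $X:=\{u\in\tX:\phi_p(u')\in Z\}$. Signs
$\nu\in\{\pm\}$ are identified with $\pm1$.

\begin{lemma}\label{max.lem}
Suppose that $P^\pm+N^\pm\le1$, $u\in Z$ and $\Ga^\pm u=0$. Then $u$ is not
strictly monotone. If $u$ is a non-constant solution of \eqref{hev.eq}, then
$\la>0$.
\end{lemma}

\begin{proof}
Since $|u(\pm1)|\le\max_i|u(\eta_i^\pm)|$, the maximum of $|u|$ is attained at an
interior point. This is impossible for a strictly monotone function, and hence
for a non-constant solution with $\la=0$. If $\la<0$, any critical point with
$u\ne0$ is a strict local minimum of $|u|$, so this case is also impossible.
\end{proof}

The next lemma is essentially \cite[Theorem~3.1]{RYN5}. We include a proof
because we need continuity in $\bal$.

\begin{lemma}\label{inverse.lem}
For $\bal\in\A$ and $h\in L^1(-1,1)$, the equation $-\phi_p(u')'=h$ has a unique
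solution $u=\cS h\in\tX$. The map $(\bal,h)\mapsto\cS h$ is continuous from
$\A\times L^1(-1,1)$ to $Z$.
\end{lemma}

\begin{proof}
The solutions of the differential equation are $v_c+d$, with $c,d\in\R$, where
$$
v_c(x):=\int_{-1}^x\phi_p^{-1}\Big(c-\int_{-1}^yh\Big)\,dy .
$$
We have $\Ga^\pm1>0$. Put $\ell v:=\Ga^+v/\Ga^+1-\Ga^-v/\Ga^-1$. Then
\eqref{dbc.eq} is equivalent to $\ell v_c=0$ and $d=-\Ga^+v_c/\Ga^+1$. By
Lemma~\ref{max.lem}, $\ell v\ne0$ for every strictly monotone $v\in Z$. Applying
this to $v_c-v_{c'}$ shows that the continuous function $c\mapsto\ell v_c$ is
injective, and so strictly monotone. It changes sign, because
$\ell v_c/\phi_p^{-1}(c)\to\ell(x+1)\ne0$ as $|c|\to\infty$. Hence it has a unique
zero. This zero depends continuously on $(\bal,h)$, since $\ell v_c$ is jointly
continuous in $(c,\bal,h)$.
\end{proof}

Note that $\cS(rh)=r^{1/(p-1)}\cS h$ for $r\ge0$. Also, since $Z$ embeds compactly
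in $C^0[-1,1]$, the map $u\mapsto\cS(f(u)+h)$ is completely continuous on $Z$.

\subsection{Nodal properties}

We use the nodal sets of \cite{RYN3,RYN5}. For $k\ge1$ and $\nu\in\{\pm\}$, the
set $T_{k,\nu}$ consists of those $u\in X$ such that:
\begin{enumerate}
\item[(a)] $\nu u'(-1)>0$ and $u'(1)\ne0$;
\item[(b)] $\phi_p(u')$ has exactly $k$ zeros in $(-1,1)$, all of them simple;
\item[(c)] $u$ vanishes strictly between any two consecutive zeros of $u'$.
\end{enumerate}

When $\ka\ge1$ we must allow critical points at $\pm1$. Let $\hT_{k,\nu}$ be the
set of $u\in X$ for which there are points $-1\le x_1<\dots<x_k\le1$ such that
$$
u'(x_i)=0,\qquad \nu(-1)^{i-1}u(x_i)>0,\qquad i=1,\dots,k,
$$
and $u'$ has no other zeros in $(-1,1)$.

\subsection{Solutions of the differential equation}\label{ode.sec}

Let $\sin_p$ be the solution of $-\phi_p(y')'=(p-1)\phi_p(y)$, $y(0)=0$,
$y'(0)=1$, and let $\pi_p$ be its first positive zero. Recall that $\sin_p$ is
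odd, that it is concave on $[0,\pi_p]$ and symmetric about $\pi_p/2$, and that
$|\sin_p|^p+|\sin_p'|^p=1$. Put
$$
\ga_+:=a^{1/p},\qquad\ga_-:=b^{1/p},\qquad
\om:=\frac{\pi_p}2\Big(\frac1{\ga_+}+\frac1{\ga_-}\Big),\qquad
G(y):=\ga_+y^++\ga_-y^- .
$$
Define $\Psi$ to be the $2\om$-periodic function with
$$
\Psi(\theta):=\ga_\pm^{-1}\sin_p(\ga_\pm\theta),\qquad 0\le\pm\theta\le\pi_p/\ga_\pm .
$$
Then $\Psi\in C^1(\R)$ and
\begin{equation}\label{energy.eq}
G(\Psi)^p+|\Psi'|^p=1 .
\end{equation}
The critical points of $\Psi$ are $c_j:=j\om-\pi_p/(2\ga_-)$, $j\in\mathbb Z$, and
$\Psi$ is even about each of them. The even-numbered ones are minima. The
function $\Psi$ maps each interval $I_j:=[c_j,c_{j+1}]$ bijectively onto
$$
J:=[-1/\ga_-,1/\ga_+]=\{y:G(y)\le1\},
$$
and $(-1)^j\Psi'>0$ in the interior of $I_j$. We denote the zero of $\Psi$ in
$I_j$ by $z_j$.

For $\la>0$ we always write $\la=(p-1)s^p$, with $s>0$. Along a non-trivial
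solution of \eqref{hev.eq}, the quantity $|u'|^p+s^pG(u)^p$ is a positive
constant. The equation then shows that the zeros of $\phi_p(u')$ are simple.
Integrating between them, we find that the non-trivial solutions, on any
interval, are the functions
\begin{equation}\label{form.eq}
u(x)=C\Psi(t+sx),\qquad C>0,\ t\in\R .
\end{equation}

We call $A:=t-s$ and $B:=t+s$ the {\em phases} of $u$. They are determined up to a
common shift by a multiple of $2\om$. With
$$
\tau_i^\pm:=\tfrac12(1+\eta_i^\pm)\in(0,1),\qquad
\theta_i^\pm(A,B):=(1-\tau_i^\pm)A+\tau_i^\pm B,
$$
the boundary conditions \eqref{dbc.eq} become
\begin{equation}\label{system.eq}
\Psi(A)=\sum_i\al_i^-\Psi(\theta_i^-(A,B)),\qquad
\Psi(B)=\sum_i\al_i^+\Psi(\theta_i^+(A,B)).
\end{equation}
Counting the points $c_n$ in $[A,B]$ gives the following lemma.

\begin{lemma}\label{box.lem}
A half-eigenfunction with $\la>0$ lies in $\hT_{k,\nu}$ if and only if
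$(A,B)\in I_j\times I_{j+k}$ for some $j$ with $(-1)^j=\nu$. It lies in
$T_{k,\nu}$ if and only if $(A,B)$ is an interior point of such a rectangle.
\end{lemma}

We will use two symmetries. The change $u\mapsto-u$ exchanges $a$ and $b$, and
the change $x\mapsto-x$ exchanges the end points. Neither alters $\ka$ or the
index $k$.

\section{Half-eigenvalues and solvability properties}\label{results.sec}

\subsection{Half-eigenvalues}

Our main result is the following.

\begin{thm}\label{hevals.thm}
Let $p>1$, $a,b>0$ and $\bal\in\R^m$. The following statement holds for every
$\bfeta\in(-1,1)^m$ if and only if $\ka<1$.
\begin{enumerate}
\item[(H)] For each $k\ge1$ and $\nu\in\{\pm\}$, exactly one half-eigenvalue
$\la_{k,\nu}$ has a half-eigenfunction $u_{k,\nu}\in T_{k,\nu}$. Every
half-eigenfunction is a positive multiple of one of the functions $u_{k,\nu}$.
\end{enumerate}
If $\ka\ge1$, then {\rm(H)} fails for a dense set of $\bfeta$. If $\ka<1$, then
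\begin{gather}
k'>k\implies\la_{k',\nu'}>\la_{k,\nu},\quad\text{for all $\nu,\nu'\in\{\pm\}$},
\label{order.eq}\\
(p-1)\big((k-1)\om/2\big)^p<\la_{k,\nu}<(p-1)\big((k+1)\om/2\big)^p .
\label{bounds.eq}
\end{gather}
If $\bal\in\A_+$, then in addition $\nu u_{1,\nu}>0$ on $(-1,1)$.
\end{thm}

\begin{cor}\label{smooth.cor}
Each $\la_{k,\nu}$ is a $C^1$ function of $(a,b,\bal,\bfeta)$ on the open set where
$\ka<1$.
\end{cor}

\begin{remark}
When $a=b$, the condition $\ka<1$ is the hypothesis $\bal\in\A$ of \cite{RYN5}.
It holds for all $a,b$ precisely when $\bal\in\A_+$, which is the hypothesis of
\cite{GR}. For general $\bal\in\A$ it describes the sector
$\rho<\min_\pm(1-P^\pm)/N^\pm$. Example~3.6 of \cite{GR} has $\rho=3/2$, $P^+=0$
and $N^+=2/3$, so it lies exactly on the threshold $\ka=1$.
\end{remark}

On the threshold a half-eigenfunction may have a critical point at $\pm1$, but
no nodal class is lost.

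\begin{thm}\label{critical.thm}
Suppose that $\ka\le1$ and that $u\equiv1$ does not satisfy \eqref{dbc.eq}. Then,
for every $\bfeta$, each half-eigenfunction lies in some set $\hT_{k,\nu}$. For
each $k\ge1$ and $\nu\in\{\pm\}$, exactly one half-eigenvalue $\la_{k,\nu}$ has a
half-eigenfunction in $\hT_{k,\nu}$. These half-eigenvalues are positive, and
$\la_{k',\nu'}\ge\la_{k,\nu}$ whenever $k'>k$.
\end{thm}

Beyond the threshold even this weaker statement is false. We call $\bfeta$ {\em
generic} if $1$ and the $m$ numbers $\eta_i^\pm$ are linearly independent over
$\mathbb Q$. Almost every $\bfeta$ is generic.

\begin{thm}\label{missing.thm}
Suppose that $\ka>1$. There is a non-empty open set $O\subset(-1,1)^m$ such that,
for every generic $\bfeta\in O$ and some $\nu\in\{\pm\}$, the set
$$
\{k\ge1:\text{$\hT_{k,\nu}$ contains no half-eigenfunction}\}
$$
has positive lower density. If $\bal\in\A$, we may take $O=(-1,1)^m$.
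\end{thm}

\begin{remark}
In particular, for $\bal\in\A$ and any one generic $\bfeta$, the conclusion of
Theorem~\ref{critical.thm} holds if and only if $\ka\le1$. We have not determined
whether $O$ can be the whole cube for all $\bal\notin\A$.
\end{remark}

\subsection{Solvability properties}

Suppose that $\ka<1$. Let $\la_{k,\min}$ and $\la_{k,\max}$ be the smaller and the
larger of $\la_{k,\pm}$. As in \cite{GR}, put
$$
\La_0^1:=(-\infty,\la_{1,\min}),\quad
\La_k^0:=(\la_{k,\min},\la_{k,\max}),\quad
\La_k^1:=(\la_{k,\max},\la_{k+1,\min}),\quad k\ge1 .
$$
The interval $\La_k^0$ may be empty. Define $R_\la:Z\to Z$ by
$R_\la(u):=u-\cS(\la g(u))$. If $\la$ is not a half-eigenvalue, the
Leray--Schauder degree $\deg(R_\la,\cB,0)$ is defined; see \cite{DEI}.

\begin{thm}\label{solv.thm}
Suppose that $\ka<1$, and that $f:\R\to\R$ is continuous, with
$f(\xi)-\la g(\xi)=o(|\xi|^{p-1})$ as $|\xi|\to\infty$.

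{\rm(A)} If $\la\in\La_k^1$ for some $k\ge0$, then $\deg(R_\la,\cB,0)=(-1)^k$, and
\eqref{orig.eq} has a solution in $\tX$ for every $h\in L^1(-1,1)$.

{\rm(B)} If $\la\in\La_k^0$ for some $k\ge1$, then $\deg(R_\la,\cB,0)=0$. For each
$r>0$ there exist $h_0,h_2\in L^1(-1,1)$ such that \eqref{orig.eq} has no solution
in $\tX$ when $\|h-h_0\|\le r$, and has at least two when $\|h-h_2\|\le r$.
\end{thm}

For $p=2$ and $\bal\in\A_+$, the corresponding results are
\cite[Theorems~3.9 and~7.1]{GR}.

\subsection{The \fuc spectrum}

Since $\la_{k,\nu}(ra,rb)=r^{-1}\la_{k,\nu}(a,b)$ for $r>0$, the part of $\Sigma_F$
in the sector $\ka<1$ is the union of the $C^1$ curves
$$
\si_{k,\nu}:=\{(a,b):\la_{k,\nu}(a,b)=1\}.
$$

\begin{thm}\label{mono.thm}
{\rm(A)} If $\bal\in\A_+$, then for all $\bfeta$, $k\ge2$, $\nu\in\{\pm\}$ and
$a,b>0$,
$$
\frac{\pa\la_{k,\nu}}{\pa a}<0,\qquad\frac{\pa\la_{k,\nu}}{\pa b}<0 .
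$$

{\rm(B)} If $\bal\in\A\setminus\A_+$, then there exist $\bfeta$ and $\nu$ such that
$\si_{2,\nu}$ has positive slope at some point of the sector $\ka<1$.
\end{thm}

\begin{cor}\label{fucik.cor}
Let $\bal\in\A_+$ and $\la_1:=\la_{1,+}(1,1)$. Then $\Sigma_F$ consists of the
lines $\{\la_1\}\times\R$ and $\R\times\{\la_1\}$, and the curves $\si_{k,\nu}$,
$k\ge2$. Each of these curves is the graph of a strictly decreasing $C^1$
bijection $(a_{k,\nu},\infty)\to(b_{k,\nu},\infty)$, where
$a_{k,\nu},b_{k,\nu}\ge\la_1$.
\end{cor}

\begin{cor}\label{additive.cor}
Let $\bal\in\A_+$, and let $a,b$ be arbitrary real numbers. For each $k\ge1$ and
$\nu\in\{\pm\}$ there is exactly one $\mu=\mu_{k,\nu}\in\R$ for which
$$
-\phi_p(u')'=a\phi_p(u^+)-b\phi_p(u^-)+\mu\phi_p(u)
$$
has a solution in $T_{k,\nu}$. No other $\mu$ admits a non-trivial solution in
$X$, and $\mu_{k',\nu'}>\mu_{k,\nu}$ whenever $k'>k$.
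\end{cor}

\section{Solutions with a single boundary condition}\label{single.sec}

The following lemma applies at either end point, so we omit the superscripts
$\pm$ on $\al_i$ and $m$. We write $\ka_0$ for the corresponding number $\ka^\pm$.

\begin{lemma}\label{contr.lem}
Suppose that $\ka_0\le1$, and let $j\in\mathbb Z$. For each $\theta\in\R^m$ there
is a unique $\Theta_j(\theta)\in I_j$ such that
$\Psi(\Theta_j(\theta))=\sum_i\al_i\Psi(\theta_i)$, and
\begin{equation}\label{lip.eq}
|\Theta_j(\theta)-\Theta_j(\theta')|\le\ka_0\max_i|\theta_i-\theta_i'| .
\end{equation}
If $\ka_0<1$, then $\Theta_j(\theta)$ is an interior point of $I_j$, and
\begin{equation}\label{dom.eq}
\sum_i|\al_i|\,|\Psi'(\theta_i)|\le\ka_0|\Psi'(\Theta_j(\theta))| .
\end{equation}
\end{lemma}

\begin{proof}
Let $w_i:=\al_i$ if $\al_i\ge0$, and $w_i:=\rho|\al_i|$ otherwise, so that
$\sum_iw_i=\ka_0$. Put
$$
Y:=\sum_i\al_i\Psi(\theta_i),\qquad D:=\sum_i|\al_i|\,|\Psi'(\theta_i)| .
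$$
The function $G$ is sublinear, and $G(-y)\le\rho G(y)$. Hence
$$
G(Y)\le\sum_iw_iG(\Psi(\theta_i)),\qquad D\le\sum_iw_i|\Psi'(\theta_i)| .
$$
By Minkowski's inequality and \eqref{energy.eq}, it follows that
$G(Y)^p+D^p\le\ka_0^p$. In particular $Y\in J$, so $\Theta_j$ is well defined and
continuous. Moreover,
$$
D^p\le\ka_0^p-G(Y)^p\le\ka_0^p\big(1-G(Y)^p\big)=\ka_0^p|\Psi'(\Theta_j(\theta))|^p,
$$
which is \eqref{dom.eq}.

If $\ka_0<1$, then $G(Y)<1$, so $\Theta_j(\theta)$ is interior to $I_j$. Thus
$\Theta_j$ is $C^1$, with $\pa_i\Theta_j=\al_i\Psi'(\theta_i)/\Psi'(\Theta_j)$. By
\eqref{dom.eq}, $\sum_i|\pa_i\Theta_j|\le\ka_0$, and \eqref{lip.eq} follows. If
$\ka_0=1$, apply this to $r\al$ and let $r\uparrow1$.
\end{proof}

We write $\Theta_j^\pm$ for the maps associated with the end points $\pm1$. The
next lemma extends \cite[Theorem~4.1]{GR}.

\begin{lemma}\label{ivp.lem}
Suppose that $\ka<1$. For each $s\ge0$ and $j\in\mathbb Z$ there is a unique
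$A_j(s)\in I_j$ such that, with $B_j(s):=A_j(s)+2s$, the pair $(A_j(s),B_j(s))$
satisfies the first equation in \eqref{system.eq}. The function $B_j$ is
continuous and increases strictly from $z_j$ to $\infty$.

For $\la>0$, the solutions of \eqref{hev.eq} with $\Ga^-u=0$ are the functions
$C\psi_\pm$, $C\ge0$, where
$$
\psi_+(x):=\Psi(A_0(s)+s(x+1)),\qquad\psi_-(x):=\Psi(A_1(s)+s(x+1)),
$$
and $\pm\psi_\pm'(-1)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{contr.lem}, the map $A\mapsto\Theta_j^-(\theta^-(A,A+2s))$ is a
contraction of $I_j$ into its interior. Its fixed point is $A_j(s)$, and clearly
$A_j(0)=z_j$. Let $e$ and $d$ be the increments of $A_j$ and $B_j$ between $s$ and
$s'>s$. Then $|e|\le\ka\max\{|e|,|d|\}$, so $|e|\le\ka|d|$. Since $d-e=2(s'-s)$,
we obtain $0<d\le2(s'-s)/(1-\ka)$. Also $B_j(s)\to\infty$, because $A_j$ is
bounded. The last assertion follows from \eqref{form.eq}.
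\end{proof}

\section{Proof of Theorems \ref{hevals.thm}, \ref{critical.thm},
\ref{missing.thm} and Corollary \ref{smooth.cor}}\label{hproof.sec}

\subsection{The range $\ka\le1$}

Assume the hypotheses of Theorem~\ref{critical.thm}; they hold automatically if
$\ka<1$. By Lemma~\ref{max.lem}, every half-eigenvalue is positive and no
half-eigenfunction is strictly monotone. Hence the phases of a
half-eigenfunction lie in a rectangle $I_j\times I_l$ with $l>j$. On this
rectangle, \eqref{system.eq} is the fixed point equation of the continuous
self-map
$$
F_{j,l}(A,B):=\big(\Theta_j^-(\theta^-(A,B)),\,\Theta_l^+(\theta^+(A,B))\big).
$$

Conversely, for each $l>j$, Brouwer's theorem gives a fixed point of $F_{j,l}$,
and $A\le B$. If $A=B$, then $\Psi(A)=\Psi(c_{j+1})\ne0$, and \eqref{system.eq}
gives $\Ga^\pm1=0$, which is excluded. So $s=(B-A)/2>0$. By Lemma~\ref{box.lem},
each set $\hT_{k,\nu}$ therefore contains a half-eigenfunction.

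Now let $(A,B)$ and $(A+e,B+d)$ be fixed points of $F_{j,l}$ and $F_{j',l'}$
respectively. If $j=j'$, then \eqref{lip.eq} gives
$$
|e|\le\ka\max_i|(1-\tau_i^-)e+\tau_i^-d| .
$$
If $e\ne d$, the right-hand side is strictly less than $\max\{|e|,|d|\}$, because
$0<\tau_i^-<1$. The same argument applies at the other end point, so
\begin{equation}\label{compare.eq}
\begin{aligned}
j=j'&\implies\text{$|e|<|d|$ or $e=d$},\\
l=l'&\implies\text{$|d|<|e|$ or $e=d$}.
\end{aligned}
\end{equation}
Furthermore, if $\ka<1$, then in either implication $e=d$ forces $e=d=0$.

The two values of $s$ differ by $(d-e)/2$. Taking $(j',l')=(j,l)$ in
\eqref{compare.eq} gives $e=d$, so $\la_{k,\nu}$ is unique. If $(j',l')=(j,l+1)$,
then $d\ge0$, and so $d\ge e$. If $(j',l')=(j-1,l)$, then $e\le0$, and again
$d\ge e$. Hence $\la_{k+1,\nu}\ge\la_{k,\nu}$ and $\la_{k+1,-\nu}\ge\la_{k,\nu}$.
This proves Theorem~\ref{critical.thm}.

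Suppose now that $\ka<1$. Then the fixed point of $F_{j,l}$ is unique and lies in
the interior of the rectangle, which proves (H). In the two comparisons above we
now have $d>0$ and $e<0$ respectively, so $d>e$, which proves \eqref{order.eq}.
Since each $I_j$ has length $\om$, we also have $(k-1)\om<2s<(k+1)\om$, and this
is \eqref{bounds.eq}.

Finally, let $\bal\in\A_+$ and $u=u_{1,+}$. If $\min u<0$, then \eqref{dbc.eq} gives
$u(\pm1)>\min u$, so $u$ has a critical point at which it is negative. However,
$u$ is positive at its only critical point. Thus $u\ge0$, and since its zeros are
simple, $u>0$ on $(-1,1)$. The case $\nu=-$ is symmetric.

\subsection{Proof of Corollary \ref{smooth.cor}}\label{smooth.sec}

Let $L(\theta):=\int_0^\theta\chi_{\{\Psi>0\}}$, where $\chi$ denotes a
characteristic function. For $0\le\pm(\theta-2n\om)\le\pi_p/\ga_\pm$ we have
$\Psi(\theta)=\ga_\pm^{-1}\sin_p(\ga_\pm(\theta-2n\om))$. Differentiating these
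formulae, and using $\ga_+\,\pa(2\om)/\pa\ga_+=-\pi_p/\ga_+$, gives
\begin{equation}\label{dgamma.eq}
\ga_+\frac{\pa\Psi}{\pa\ga_+}=L\Psi'-\Psi^+ .
\end{equation}
The right-hand side is continuous, and there is a similar formula for $\ga_-$.
Hence $\Psi$ is $C^1$ in $(\theta,\ga_+,\ga_-)$.

Let $\ka<1$, let $u(x)=\Psi(t+sx)$ be a half-eigenfunction, and put
$v(x):=\Psi'(t+sx)$. By Lemma~\ref{contr.lem}, $v(\pm1)\ne0$ and
$\sum_i|\al_i^\pm||v(\eta_i^\pm)|<|v(\pm1)|$. Therefore $\Ga^\pm v$ has the sign of
$v(\pm1)$, while $\Ga^\pm(xv)$ has the sign of $\pm v(\pm1)$. Thus
\begin{equation}\label{jac.eq}
\Delta:=\frac{\Ga^+(xv)}{\Ga^+v}-\frac{\Ga^-(xv)}{\Ga^-v}>0 .
\end{equation}
The Jacobian determinant of $(\Ga^+u,\Ga^-u)$ with respect to $(s,t)$ equals
$\Delta\,(\Ga^+v)(\Ga^-v)\ne0$. The corollary follows from the implicit function
theorem and the uniqueness in (H).

\subsection{Necessity in Theorem \ref{hevals.thm}}

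Suppose that $\ka\ge1$. By the symmetries, we may assume that $\ka^+\ge1$ and
$\ga_-\ge\ga_+$. Then
\begin{equation}\label{extreme.eq}
P^+/\ga_-+N^+/\ga_+=\ka^+/\ga_- .
\end{equation}
Choose $\vartheta_i$ so that $\Psi(\vartheta_i)=-1/(\ka^+\ga_-)$ if $\al_i^+\ge0$,
and $\Psi(\vartheta_i)=1/(\ka^+\ga_+)$ otherwise. Take $A=0$ and $B=c_{2n}$, with
$n$ large, and choose $\bfeta$ so that
$$
\tau_i^-B\equiv0,\qquad\tau_i^+B\equiv\vartheta_i\pmod{2\om}.
$$
By \eqref{extreme.eq}, the equations \eqref{system.eq} hold. The resulting
half-eigenfunction has $u'(1)=0$, so it lies in none of the sets $T_{k,\nu}$. The
permitted values of each $\tau_i^\pm$ have spacing $2\om/c_{2n}$, which tends to
$0$, so these vectors $\bfeta$ are dense. This completes the proof of
Theorem~\ref{hevals.thm}.

\subsection{Proof of Theorem \ref{missing.thm}}

We may assume that $\ka^+>1$ and $\ga_-\ge\ga_+$. A half-eigenfunction in
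$\hT_{k,\nu}$ with $k\ge2$ has $\la>0$, since for $\la\le0$ the function $|u|$
cannot decrease as we move away from a critical point. So Lemma~\ref{box.lem}
applies.

For $\varphi\in(\R/2\om\mathbb Z)^m$ and $\tau\in[0,1]^m$, consider the system
\begin{equation}\label{hull.eq}
\Psi(A)=\sum_i\al_i^-\Psi(\varphi_i^-+\theta_i^-(A,B)),\qquad
\Psi(B)=\sum_i\al_i^+\Psi(\varphi_i^++\theta_i^+(A,B)).
\end{equation}
Let $U$ be the set of $(\varphi,\tau)$ for which \eqref{hull.eq} has no solution in
$I_1\times I_2$. By compactness, $U$ is open. Subtracting $2n\om$ from $B$ turns a
solution of \eqref{system.eq} in $I_1\times I_{2n+2}$ into a solution of
\eqref{hull.eq} in $I_1\times I_2$, with $\varphi=2n\om\tau$. Hence, if $n\ge1$ and
$(2n\om\tau,\tau)\in U$, then $\hT_{2n+1,-}$ contains no half-eigenfunction.

If $\bfeta$ is generic, then $1$ and the $\tau_i^\pm$ are rationally independent.
By Weyl's theorem \cite[Chapter~1]{KN}, the sequence $2n\om\tau$ is then uniformly
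distributed in $(\R/2\om\mathbb Z)^m$. It is therefore enough to find, for the
relevant $\tau$, one $\varphi$ with $(\varphi,\tau)\in U$. Put
$$
\zeta_i:=c_2\ \text{ if $\al_i^+\ge0$},\qquad\zeta_i:=c_1\ \text{ if $\al_i^+<0$}.
$$

\medskip\noindent{\em General $\bal$.}
Take $\tau=0$, so that $\theta_i^\pm=A$. We choose $\varphi^-$ so that the first
equation in \eqref{hull.eq} has exactly one solution $A_*\in I_1$. If
$\sum_i\al_i^-\ne1$, take $\varphi^-=0$, which gives $A_*=z_1$. Otherwise take
$\varphi_i^-=\om$ for one $i$ with $\al_i^-\ne0$, and take the other components to
be $0$. The equation becomes $\Psi(A)=\Psi(A+\om)$, and its two sides run through
$J$ in opposite directions as $A$ runs through $I_1$.

Now put $\varphi_i^+:=\zeta_i-A_*$. By \eqref{extreme.eq}, the second equation
becomes $\Psi(B)=-\ka^+/\ga_-$, which has no solution. Thus $(\varphi,0)\in U$. It
follows that $(\varphi,\tau)\in U$ for all small $\tau$, which gives the set $O$.

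\medskip\noindent{\em The case $\bal\in\A$.}
Let $\tau\in(0,1)^m$ be arbitrary. Since $P^++N^+<1<P^++\rho N^+$, we have
$\ga_->\ga_+$ and
\begin{equation}\label{PN.eq}
\rho N^+>1-P^+>N^+>0 .
\end{equation}
Write $A=z_1+e$ and $B=c_2+d$, where $-\pi_p/(2\ga_+)\le e\le\pi_p/(2\ga_-)$ and
$0\le d\le\om$. Put $\xi_i^\pm:=(1-\tau_i^\pm)e+\tau_i^\pm d$. We can choose
$\varphi$ so that \eqref{hull.eq} reads
\begin{equation}\label{local.eq}
\Psi(z_1+e)=\sum_i\al_i^-\Psi(z_1+\xi_i^-),\qquad
\Psi(c_2+d)=\sum_i\al_i^+\Psi(\zeta_i+\xi_i^+).
\end{equation}

Suppose first that $|e|>d$. We claim that
\begin{equation}\label{claim.eq}
|\Psi(z_1+\xi_i^-)|\le|\Psi(z_1+e)|\quad\text{for all $i$.}
\end{equation}
If $e>0$, then $0\le\xi_i^-\le e$, and \eqref{claim.eq} follows from the
monotonicity of $\Psi$ on $I_1$. If $e<0$, then $|\xi_i^-|\le|e|$, and we use
$$
|\Psi(z_1+\xi)|\le\ga_+^{-1}\sin_p(\ga_+|\xi|),\qquad|\xi|\le\pi_p/(2\ga_+).
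$$
This is an equality for $\xi\le0$. For $0\le\xi\le\pi_p/\ga_-$ it follows from the
concavity of $\sin_p$, and for larger $\xi$ from the monotonicity of $\sin_p$ on
$[0,\pi_p/2]$. So \eqref{claim.eq} holds. As $\Psi(z_1+e)\ne0$ and
$\sum_i|\al_i^-|<1$, the first equation in \eqref{local.eq} fails.

Suppose next that $|e|\le d$, so that $|\xi_i^+|\le d$. The function
$y(d):=\Psi(c_2+d)$ is increasing on $[0,\om]$. Since $\Psi$ is even about $c_1$
and $c_2$, we have $\Psi(c_2+\xi)\le y(d)$ and $\Psi(c_1+\xi)\ge y(\om-d)$ for
$|\xi|\le d$. Therefore
$$
\Psi(c_2+d)-\sum_i\al_i^+\Psi(\zeta_i+\xi_i^+)\ge(1-P^+)y(d)+N^+y(\om-d)=:D(d).
$$
Let $E(r):=\sin_p(\pi_p/2-r)$, which is decreasing on $[0,\pi_p/2]$. If
$d\le\pi_p/(2\ga_-)$, then by \eqref{PN.eq},
$$
D(d)=\frac{N^+}{\ga_+}E(\ga_+d)-\frac{1-P^+}{\ga_-}E(\ga_-d)
\ge\frac{\rho N^+-(1-P^+)}{\ga_-}E(\ga_+d)>0 .
$$
If $\om-d\le\pi_p/(2\ga_-)$, the same calculation applies with $N^+$ and $1-P^+$
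exchanged, since $\rho(1-P^+)>N^+$. For all other $d$, both $y(d)$ and $y(\om-d)$
are positive. Hence $D>0$ on $[0,\om]$, and the second equation in
\eqref{local.eq} fails.

We conclude that $(\varphi,\tau)\in U$, which proves Theorem~\ref{missing.thm}.

\section{Proof of Theorem \ref{solv.thm}}\label{sproof.sec}

Throughout this section $\ka<1$, and so $\bal\in\A$.

\begin{lemma}\label{compact.lem}
Suppose that $\mu_n\to\mu$ and $u_n=\cS(\mu_ng(u_n)+h+e_n)$, where
$\|e_n\|=o(1+|u_n|_1^{p-1})$. Then, along a subsequence, one of the following
holds.
\begin{enumerate}
\item[(a)] $u_n\to u$ in $Z$, where $u=\cS(\mu g(u)+h)$.
\item[(b)] $|u_n|_1\to\infty$, and $u_n/|u_n|_1$ converges in $Z$ to a
half-eigenfunction with half-eigenvalue $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(u_n)$ is bounded in $Z$, a subsequence converges uniformly, and (a) follows
from the continuity of $\cS$. Otherwise, apply the same argument to
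$u_n/|u_n|_1$, using the homogeneity of $\cS$ and $g$.
\end{proof}

\subsection{Part (A)}

Suppose that $\la$ is not a half-eigenvalue. By Lemma~\ref{compact.lem}, the
solutions of
$$
u=\cS\big((1-r)\la g(u)+r(f(u)+h)\big),\qquad0\le r\le1,
$$
are bounded in $Z$. Hence
\begin{equation}\label{large.eq}
\deg\big(u\mapsto u-\cS(f(u)+h),\,R\cB,\,0\big)=\deg(R_\la,\cB,0),
\quad\text{for all large $R$.}
\end{equation}
So it suffices to compute the degree.

If $k=0$, we can move $\la$ to $0$ within $\La_0^1$, so the degree is $1$. If
$k\ge1$, deform $\bal$ linearly to $0$, and then deform $(a,b)$ to $(1,1)$. The
inequality $\ka<1$ persists along this path. By \eqref{order.eq} and
Corollary~\ref{smooth.cor}, we can vary $\la$ continuously so that it stays in
$\La_k^1$. By Lemma~\ref{inverse.lem} and homotopy invariance, the degree does not
change.

At the end of the path we have the Dirichlet problem for the $p$-Laplacian, with
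exactly $k$ eigenvalues below $\la$. In this case the degree is $(-1)^k$, by del
Pino, Elgueta and Man\'asevich \cite{DEM}. (By the commutativity property of the
degree, it does not matter whether it is computed in $C^0[-1,1]$ or in $Z$.) This
proves part~(A).

\subsection{Part (B)}

With $\psi_\nu$ as in Lemma~\ref{ivp.lem}, put $\beta_\nu(\la):=\Ga^+\psi_\nu$ for
$\la>0$. This function is continuous, and its zeros are the numbers
$\la_{k,\nu}$, $k\ge1$. Setting $\la_{0,\nu}:=0$, we claim that
\begin{equation}\label{sign.eq}
\nu(-1)^k\beta_\nu(\la)>0\quad\text{for $\la_{k,\nu}<\la<\la_{k+1,\nu}$, $k\ge0$.}
\end{equation}
Indeed, let $(-1)^j=\nu$. As $\la$ crosses this interval, $B_j(s)$ moves from the
interior of $I_{j+k}$ to the interior of $I_{j+k+1}$, so it equals $c_{j+k+1}$ at
some point. There $\psi_\nu(1)$ is the end point of $J$ with sign $(-1)^{j+k}$,
whereas $\sum_i\al_i^+\psi_\nu(\eta_i^+)$ is interior to $J$, by
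Lemma~\ref{contr.lem}. This proves \eqref{sign.eq}.

\begin{lemma}\label{force.lem}
Let $\La\subset(0,\infty)$ be compact, and let $\ep>0$. There is a $\de>0$ such
that the following holds, with $\chi:=\chi_{[1-\de,1]}$. Suppose that $\mu\in\La$,
$\si\in\{\pm1\}$, and
\begin{equation}\label{forced.eq}
-\phi_p(u')'=\mu g(u)-\si\chi,\qquad\Ga^-u=0 .
\end{equation}
Then $u=C\psi_\nu$ on $[-1,1-\de]$, for some $C\ge0$ and $\nu\in\{\pm\}$, where
$\psi_\nu$ corresponds to $\la=\mu$. Moreover,
\begin{equation}\label{force.eq}
\si\Ga^+u>C(\si\beta_\nu(\mu)-\ep).
\end{equation}
\end{lemma}

\begin{proof}
Take $\de$ so small that all the $\eta_i^\pm$ are less than $x_0:=1-\de$. The first
assertion follows from Lemma~\ref{ivp.lem}, and it gives
$\Ga^+u=C\beta_\nu(\mu)+u(1)-C\psi_\nu(1)$. So we must show that
$\si(u(1)-C\psi_\nu(1))>-\ep C$.

Below, $K$ denotes various constants independent of $\de$, $\mu$ and $u$. Let $M$
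and $M'$ be the maxima of $|u|$ and $|u'|$ on $[x_0,1]$. Then
$$
M\le KC+\de M',\qquad(M')^{p-1}\le KC^{p-1}+K\de M^{p-1}+\de .
$$
For small $\de$ it follows that $M^{p-1}+(M')^{p-1}\le K(C^{p-1}+\de)$. Note also
that $|u(x_0)-C\psi_\nu(1)|\le K\de C$.

If $C^{p-1}\ge\de$, then $M'\le KC$, so $|u(1)-u(x_0)|\le K\de C$, with $C>0$. If
$C^{p-1}<\de$, then $M^{p-1}\le K\de$, so $|\mu g(u)|<1$ on $[x_0,1]$ for small
$\de$. By \eqref{forced.eq}, $\si u'$ is then strictly increasing on $[x_0,1]$, and
$$
\si(u(1)-u(x_0))>\de\si u'(x_0)\ge-K\de C .
$$
In both cases the required inequality holds once $\de$ is small enough.
\end{proof}

Now let $\la\in\La_k^0$. Fix $\nu$ so that $\la_{k,\nu}<\la<\la_{k,-\nu}$, fix
$\la'\in\La_k^1$, and put $\si_0:=\nu(-1)^k$. By \eqref{order.eq} and
\eqref{sign.eq},
$$
\si_0\beta_+(\la)>0,\qquad\si_0\beta_-(\la)>0,\qquad-\si_0\beta_{-\nu}(\la')>0 .
$$
Apply Lemma~\ref{force.lem} with $\La=[\la,\la']$, and with $\ep$ smaller than these
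three numbers.

Taking $\si=\si_0$ in \eqref{force.eq} shows that the equation
\begin{equation}\label{none.eq}
u=\cS(\la g(u)-\si_0\chi)
\end{equation}
has no solution. By \eqref{large.eq}, $\deg(R_\la,\cB,0)=0$.

Next take $\si=-\si_0$, and consider
\begin{equation}\label{two.eq}
u=\cS(\mu g(u)+\si_0\chi),\qquad\mu\in[\la,\la'].
\end{equation}
By \eqref{force.eq}, no solution has $C=0$, that is, $u'(-1)=0$. Also, when
$\mu=\la'$, no solution has $\nu u'(-1)<0$. The interval $[\la,\la']$ contains none
of the numbers $\la_{n,\nu}$. So, by Lemma~\ref{compact.lem}, the solutions of
\eqref{two.eq} with $\nu u'(-1)\ge0$ are bounded. The same lemma bounds all the
solutions with $\mu=\la$. Choose $R$ larger than these bounds, and let
$$
\Omega_\pm:=\{u\in R\cB:\pm u'(-1)>0\}.
$$
By part (A) and excision, the degree of \eqref{two.eq} on $\Omega_\nu$ is $(-1)^k$
when $\mu=\la'$. By homotopy invariance, the same is true when $\mu=\la$. The total
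degree at $\mu=\la$ is $0$, so the degree on $\Omega_{-\nu}$ is then $-(-1)^k$.

It remains to pass to $f$. Let $h_*=\pm\si_0\chi$ and $h=Mh_*+e$, with $M>0$ and
$\|e\|\le r$. The substitution $u=M^{1/(p-1)}w$ turns \eqref{orig.eq},
\eqref{dbc.eq} into the case $\vartheta=1$ of
\begin{equation}\label{scaled.eq}
w=\cS\big(\la g(w)+h_*+\vartheta E(w)\big),\qquad0\le\vartheta\le1,
\end{equation}
where
$$
E(w):=M^{-1}\big[(f-\la g)(M^{1/(p-1)}w)+e\big].
$$
As $M\to\infty$, we have $\|E(w)\|=o(1+|w|_1^{p-1})$, uniformly in $w$ and $e$. By
Lemma~\ref{compact.lem}, any sequence of solutions of \eqref{scaled.eq} with
$M\to\infty$ has a subsequence converging to a solution of $w=\cS(\la g(w)+h_*)$.

If $h_*=-\si_0\chi$, this limit equation is \eqref{none.eq}, so \eqref{scaled.eq}
has no solution for large $M$. If $h_*=\si_0\chi$, then for large $M$ it has no
solution on $\pa\Omega_+\cup\pa\Omega_-$. Its degrees on $\Omega_+$ and $\Omega_-$
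are therefore non-zero, and each of these sets contains a solution with
$\vartheta=1$. Part (B) follows, with $h_0=-M\si_0\chi$ and $h_2=M\si_0\chi$.

\section{Proof of Theorem \ref{mono.thm} and Corollaries \ref{fucik.cor},
\ref{additive.cor}}\label{fproof.sec}

Suppose that $\ka<1$. Let $u(x)=\Psi(t+sx)$ be a half-eigenfunction with phases in
$I_j\times I_l$, and define $v$ and $\Delta$ as in Section~\ref{smooth.sec}. Put
$$
c:=\tfrac12(L(z_l)+L(z_j)),\qquad H:=\tfrac12(L(z_l)-L(z_j)),
$$
$$
w(x):=(L(t+sx)-c)\,v(x)-u^+(x).
$$
Let a dot denote $\ga_+\pa/\pa\ga_+$. Differentiating the equations $\Ga^\pm u=0$,
and using \eqref{dgamma.eq}, gives
$$
(\dot t+c)\,\Ga^\pm v+\dot s\,\Ga^\pm(xv)+\Ga^\pm w=0 .
$$
Eliminating $\dot t+c$, we obtain
\begin{equation}\label{sdot.eq}
\Delta\,\dot s=\frac{\Ga^-w}{\Ga^-v}-\frac{\Ga^+w}{\Ga^+v}.
\end{equation}
By \eqref{jac.eq}, $\pa\la_{k,\nu}/\pa a$ has the sign of the right-hand side.

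\subsection{Part (A)}

For $y\in J$, define
$$
V(y):=(1-G(y)^p)^{1/p},\qquad q(y):=\int_0^{y^+}\frac{dz}{V(z)},\qquad
Q(y):=q(y)V(y)-y^+ .
$$
Since $k=l-j\ge2$, we have
\begin{equation}\label{H.eq}
H\ge\pi_p/(2\ga_+)=q(1/\ga_+).
\end{equation}

\begin{lemma}\label{concave.lem}
If \eqref{H.eq} holds, then both functions $W_\pm:=HV\pm Q$ are concave on $J$, and
$W_\pm(0)=H>0$.
\end{lemma}

\begin{proof}
The function $V$ is concave, and it is $C^1$ in the interior of $J$, with
$V'(0)=0$. Also $Q'=qV'$, so $W_\pm'=(H\pm q)V'$. For $y\le0$ this equals $HV'$,
which is decreasing. For $y>0$ we have $V'=-\ga_+^p(y/V)^{p-1}$, and it is enough
to show that $(H\pm q)|V'|$ is non-decreasing. This is clear for the plus sign.

For the minus sign, the logarithmic derivative of $|V'|$ is $(p-1)/(yV^p)$. Hence
$$
\big((H-q)|V'|\big)'=\frac{|V'|}{yV^p}\,\Phi(y),\qquad
\Phi(y):=(p-1)(H-q(y))-yV(y)^{p-1}.
$$
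Now
$$
\Phi'=-\frac{p-1}V-V^{p-1}+\frac{(p-1)\ga_+^py^p}V=-pV^{p-1}<0,
$$
and $\Phi(1/\ga_+)\ge0$ by \eqref{H.eq}. Thus $\Phi\ge0$, as required.
\end{proof}

On $I_n$ we have $\Psi'=(-1)^nV(\Psi)$ and $L=L(z_n)+(-1)^nq(\Psi)$. Therefore
\begin{equation}\label{w.eq}
w(x)=(-1)^n(L(z_n)-c)\,V(u(x))+Q(u(x)),\quad\text{when $t+sx\in I_n$.}
\end{equation}
For $x\in[-1,1]$ we have $j\le n\le l$, and so $|L(z_n)-c|\le H$. Moreover,
$L(z_l)-c=H$ and $L(z_j)-c=-H$. Put $\si^+:=(-1)^l$ and $\si^-:=-(-1)^j$. Then
\eqref{w.eq} yields
$$
\si^\pm w(x)\le W_{\si^\pm}(u(x)),\quad x\in[-1,1],\qquad
\text{with equality at $x=\pm1$.}
$$

Since $\bal\in\A_+$, the value $u(\pm1)$ is a convex combination of the values
$u(\eta_i^\pm)$ and $0$, with weights $\al_i^\pm$ and $1-P^\pm>0$. By
Lemma~\ref{concave.lem} and Jensen's inequality,
$$
\si^\pm w(\pm1)=W_{\si^\pm}(u(\pm1))
\ge\sum_i\al_i^\pm W_{\si^\pm}(u(\eta_i^\pm))+(1-P^\pm)H
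>\sum_i\al_i^\pm\si^\pm w(\eta_i^\pm).
$$
Thus $\si^\pm\Ga^\pm w>0$. On the other hand, $\Ga^\pm v$ has the sign of $v(\pm1)$,
which is $\pm\si^\pm$. So both terms on the right of \eqref{sdot.eq} contribute
negatively, and $\pa\la_{k,\nu}/\pa a<0$. The inequality for $b$ follows from
$\la_{k,\nu}(a,b)=\la_{k,-\nu}(b,a)$.

\subsection{Part (B)}

Let $\rho_*>1$ be the value of $\rho$ at which $\ka=1$. By reflection, we may
assume that $\ka^+=1$ there, and then $N^+>0$. Take $\ga_+=1$ and
$\ga_-=\rho\in(1,\rho_*)$. Let $A=0$, and let $B\in(c_2,z_2)$ satisfy
$\Psi(B)=-\ka^+/\rho$. Choose $\bfeta$ so that $\theta_i^-=z_1$ for all $i$, while
$\theta_i^+=c_2$ if $\al_i^+\ge0$, and $\theta_i^+=c_1$ otherwise. By
\eqref{extreme.eq}, the equations \eqref{system.eq} hold, so we obtain a
half-eigenfunction in $T_{2,+}$.

Since $v(\eta_i^+)=0$ for all $i$,
$$
\Ga^+v=v(1)=\big(1-(\ka^+)^p\big)^{1/p},\qquad\Ga^+w=(L(B)-c)\,v(1)-N^+ .
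$$
Let $\rho\uparrow\rho_*$. Then $v(1)\downarrow0$, so $\Ga^+w/\Ga^+v\to-\infty$.
Meanwhile $\Ga^-v=1+\sum_i\al_i^-$ is a positive constant, and $\Ga^-w$ is bounded.
By \eqref{sdot.eq}, $\pa\la_{2,+}/\pa a>0$ when $\rho$ is close to $\rho_*$.
Homogeneity gives
$$
a\,\frac{\pa\la_{2,+}}{\pa a}+b\,\frac{\pa\la_{2,+}}{\pa b}=-\la_{2,+},
$$
so $\pa\la_{2,+}/\pa b<0$. Hence $\si_{2,+}$ has positive slope where it meets the
ray through $(a,b)$. This completes the proof of Theorem~\ref{mono.thm}.

\subsection{Proof of the corollaries}

Let $\bal\in\A_+$. By the positivity in Theorem~\ref{hevals.thm},
$\la_{1,+}(a,b)=\la_1/a$ and $\la_{1,-}(a,b)=\la_1/b$, and the two lines in
Corollary~\ref{fucik.cor} lie in $\Sigma_F$.

Conversely, let $(a,b)\in\Sigma_F$, with corresponding solution $u$. If
$\max u>0$, then $u(\pm1)<\max u$, so the maximum is attained in the interior.
This excludes $a<0$. It also excludes $a=0$, since $u$ would then be constant.
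Similarly, $b>0$ if $\min u<0$. If $u\ge0$, we may replace $b$ by $a$, and
Theorem~\ref{hevals.thm} gives $a=\la_1$. Likewise, $b=\la_1$ if $u\le0$. If $u$
changes sign, then $a,b>0$ and $(a,b)\in\si_{k,\nu}$ for some $k\ge2$.

For $k\ge2$, the curve $\si_{k,\nu}$ is parametrised by
$$
a(r)=\la_{k,\nu}(1,r),\qquad b(r)=r\,a(r)=\la_{k,\nu}(1/r,1),\qquad r>0 .
$$
By Theorem~\ref{mono.thm}, $a'(r)<0<b'(r)$. By \eqref{order.eq}, both $a(r)$ and
$b(r)$ exceed $\la_1$. Hence $a(r)\to\infty$ as $r\to0$, and $b(r)\to\infty$ as
$r\to\infty$. This proves Corollary~\ref{fucik.cor}.

In Corollary~\ref{additive.cor}, a non-trivial solution exists precisely when
$(a+\mu,b+\mu)\in\Sigma_F$. The two lines give $\mu_{1,+}=\la_1-a$ and
$\mu_{1,-}=\la_1-b$. For $k\ge2$, the function $b(r)-a(r)$ increases strictly from
$-\infty$ to $\infty$. So the line $\mu\mapsto(a+\mu,b+\mu)$ meets $\si_{k,\nu}$
exactly once, which defines $\mu_{k,\nu}$. At this point both coordinates exceed
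$\la_1$, so $\mu_{k,\nu}>\mu_{1,\pm}$. If $k'>k\ge2$, then $\la_{k',\nu'}>1$ at this
point, by \eqref{order.eq}. Since $\la_{k',\nu'}$ decreases along the line, it
follows that $\mu_{k',\nu'}>\mu_{k,\nu}$. \qed

\end{document}
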